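\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{\textbf{A Vapnik--Chervonenkis Theorem under Sublinear Expectations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an i.i.d.\ sequence under a sublinear expectation, the empirical average of a function of the observations is asymptotically confined between its lower and upper expectations. We determine the classes of functions over which this strong law holds uniformly. For a given sublinear expectation, we identify the largest almost sure overshoot of the upper expectations and show that it is attained. We then prove that the overshoot vanishes uniformly over all sublinear expectations if and only if the class avoids large copies of two explicit patterns: sliding windows and branches of binary trees. The condition lies strictly between finite Vapnik--Chervonenkis dimension and finite Littlestone dimension. For classes of sets, the worst asymptotic overshoot is always $0$, $1/2$ or $1$. These values occur for half-lines, intervals and planar quadrants, respectively. Finally, no single power rate is valid for all classes that obey the uniform law.
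\end{abstract}

\textbf{MSC-classification}: 60F15; 60G65; 62G30; 05D10

\section{Introduction}

Consider observations $\xi_1,\xi_2,\ldots$ in a Polish space $S$ which are i.i.d., in the sense of Peng \cite{Peng}, under a sublinear expectation $\E=\sup_{P\in\Theta}E_P$. For a function $f$ on $S$, write
\[
L_n(f)=\frac{f(\xi_1)+\cdots+f(\xi_n)}{n},\qquad \E[f]=\E[f(\xi_1)].
\]
Under a moment condition, the strong law of large numbers (\cite{Chen}, \cite{Song}, \cite{Zhang1}) states that
\begin{equation}\label{slln}
-\E[-f]\le\liminf_{n\to\infty}L_n(f)\le\limsup_{n\to\infty}L_n(f)\le\E[f],\quad P\text{-a.s.},
\end{equation}
for every $P\in\Theta$. Song \cite{Song} showed that, under compactness and continuity assumptions, each point of this interval is the limit under some $P\in\Theta$. Zhang \cite{Zhang2} weakened the moment condition and realized further random limits and cluster sets.

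In (\ref{slln}) the function is fixed before the data are seen. In estimation and testing it is selected from a class $\F$ after the data are seen, so (\ref{slln}) is needed uniformly over $\F$. For linear expectations, the classes that allow this, uniformly in the distribution, were characterized by Vapnik and Chervonenkis \cite{VC}, Dudley, Gin\'e and Zinn \cite{DGZ}, and Alon, Ben-David, Cesa-Bianchi and Haussler \cite{ABCH}.

This paper solves the corresponding problem for sublinear expectations. Let $\F$ be a countable class of Borel functions with values in $[0,1]$, and set
\begin{equation}\label{Delta}
\Delta_n=\sup_{f\in\F}\big(L_n(f)-\E[f]\big).
\end{equation}
It is enough to study this overshoot, since the lower bound in (\ref{slln}) is the upper bound for $1-f$. We begin with a fixed sublinear expectation (Theorem \ref{fixed}):

\emph{There is a constant $\delta\ge0$, determined by a rank of the finite subclasses of $\F$, such that $\limsup_n\Delta_n\le\delta$ almost surely under every $P\in\Theta$, with equality under some $P\in\Theta$.}

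Our main results concern all sublinear expectations at once. For classes of sets they involve two patterns. A \emph{window} of length $m$ consists of $2m$ points in a row and $m$ sets which cut out the $m$ blocks of $m+1$ consecutive points. A \emph{tree} of depth $m$ consists of points indexed by the nodes of a binary tree and $2^m$ sets which cut out its branches. For functions, the patterns are required to have a gap $\gamma>0$ (Definition \ref{patterns}). We prove the following (Theorems \ref{main} and \ref{tri}).

\medskip
\noindent\textbf{1.} \emph{The bound $\limsup_n\Delta_n\le0$ holds uniformly over all sublinear expectations and all $P\in\Theta$ if and only if, for each $\gamma>0$, the windows and trees with gap $\gamma$ in $\F$ have bounded size.}

\medskip
\noindent\textbf{2.} \emph{For a class of sets, the limit of $\sup_{\E}\E[\Delta_n]$ exists and equals}
\begin{itemize}
\item[i)] \emph{$0$, if both windows and trees have bounded size;}
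\item[ii)] \emph{$1/2$, if trees have bounded size but windows do not;}
\item[iii)] \emph{$1$, if trees have unbounded size.}
\end{itemize}

Thus the Glivenko--Cantelli theorem holds under every sublinear expectation for distribution functions on the line, but it can fail for intervals and for distribution functions in the plane (Section 5). We also construct classes in case i) whose rate of convergence is slower than any prescribed power of $n$. We do not determine the optimal rate for a given class.

The closest earlier work is the uniform martingale law of Rakhlin, Sridharan and Tewari \cite{RST}; see also \cite{ABDMNY}. There $L_n(f)$ is compared with the average of the conditional means of $f$. For classes of sets the criterion is finiteness of the dimension of Littlestone \cite{Lit}. This is sufficient for our problem but not necessary, as it already excludes half-lines. Positive results for Vapnik--Chervonenkis classes are known when the conditional laws have bounded densities \cite{HRS}; we assume no domination. To our knowledge, no necessary and sufficient condition for (\ref{Delta}) was known.

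Two ideas are borrowed. The rank and the counting argument of Section 3 are one-sided versions of those in \cite{Lit} and \cite{BPS}. The reduction of a labelled tree to canonical patterns by Ramsey theory goes back to Shelah's work on the tree property \cite{Shelah}, and was used in learning theory in \cite{FHMST}.

\section{Basic notions}

\subsection{I.i.d.\ sequences under sublinear expectations}

Let $\Omega=S^{\mathbb N}$, with coordinates $\xi_k$ and filtration $\mathcal F_n=\sigma(\xi_1,\ldots,\xi_n)$. Let $K$ be a nonempty set of Borel probabilities on $S$, and put
\[
\E[\varphi]=\sup_{\nu\in K}\nu(\varphi),\qquad \nu(\varphi)=\int\varphi\,d\nu .
\]

\begin{definition}\label{Theta}
$\Theta=\Theta(K)$ is the set of probabilities $P$ on $\Omega$ such that
\[
E_P[\varphi(\xi_{n+1})\mid\mathcal F_n]\le\E[\varphi],\quad P\text{-a.s.},
\]
for all $n\ge0$ and all bounded Borel functions $\varphi$. For a bounded random variable $X$, we set $\E[X]=\sup_{P\in\Theta}E_P[X]$.
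\end{definition}

This is the pseudo-independence of \cite{GL}. It includes the setting of \cite[Section 4]{Song}. Indeed, let the coordinates be i.i.d.\ under a regular sublinear expectation, and let $K$ be the set of laws of $\xi_1$ under its maximal representing set. Then that set is $\Theta(K)$: one inclusion follows from \cite[Lemma 4.7]{Song}, and the other from backward induction. Every convex and weakly compact $K$ arises in this way.

Our proofs use only Definition \ref{Theta}. Any rule which draws $\xi_{n+1}$ from a member of $K$, selected measurably from $\xi_1,\ldots,\xi_n$, defines a member of $\Theta$. Replacing $K$ by its convex hull changes neither $\E$ nor $\Theta$.

Unless stated otherwise, $\F$ is a nonempty countable class of Borel functions $S\to[0,1]$, and sets are identified with their indicators. With $\Delta_n$ as in (\ref{Delta}), put
\[
\delta_n(K)=\sup_{P\in\Theta(K)}E_P[\Delta_n],\qquad \delta_n^*=\sup_K\delta_n(K).
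\]

\subsection{Windows and trees}

For words $\sigma$ and $\rho$, we write $\sigma\preceq\rho$ if $\sigma$ is a prefix of $\rho$, and $|\sigma|$ for the length of $\sigma$.

\begin{definition}\label{patterns}
Let $\gamma>0$, and let $\F$ be a class of real functions on $S$.
\begin{itemize}
\item[1)] A $\gamma$-window of length $m$ consists of $f_1,\ldots,f_m\in\F$, points $a_1,\ldots,a_m$ and $b_1,\ldots,b_m$, and levels $\alpha,\beta$, such that
\[
\begin{array}{ll}
f_j(a_i)\ge\alpha+\gamma\ \text{ if } j\ge i,\qquad & f_j(a_i)\le\alpha\ \text{ if } j<i,\\[2pt]
f_j(b_i)\ge\beta+\gamma\ \text{ if } j\le i, & f_j(b_i)\le\beta\ \text{ if } j>i.
\end{array}
\]
\item[2)] A $\gamma$-tree of depth $m$ consists of $f_\rho\in\F$ for $\rho\in\{0,1\}^m$, points $x_\sigma$ for $\sigma\in\{0,1\}^{\le m}$, and a level $\alpha$, such that
\[
f_\rho(x_\sigma)\ge\alpha+\gamma\ \text{ if }\sigma\preceq\rho,\qquad f_\rho(x_\sigma)\le\alpha\ \text{ otherwise}.
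\]
\item[3)] $\F$ is tame if, for every $\gamma>0$, the lengths of its $\gamma$-windows and the depths of its $\gamma$-trees are bounded.
\end{itemize}
\end{definition}

For classes of sets we may take $\gamma=1$, and we speak simply of windows and trees. The row mentioned in the introduction is $b_1,\ldots,b_m,a_1,\ldots,a_m$.

\subsection{Three classical results}

The first is the Hoeffding--Azuma inequality. If $Y_k$ is $\mathcal F_k$-measurable and $|Y_k|\le1$, then
\begin{equation}\label{azuma}
P\Big(\sum_{k=1}^n\big(Y_k-E_P[Y_k\mid\mathcal F_{k-1}]\big)\ge nt\Big)\le e^{-nt^2/2},\qquad t>0.
\end{equation}

A finite set $A\subset S$ is \emph{$\gamma$-shattered} if there is a level $\alpha$ with the following property: for each $B\subset A$, some $f\in\F$ is at least $\alpha+\gamma$ on $B$ and at most $\alpha$ on $A\setminus B$.

\begin{theorem}[\cite{ABCH}]\label{abch}
Suppose that, for each $\gamma>0$, the $\gamma$-shattered sets have bounded size. Then, for each $\eta>0$,
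\[
\lim_{k\to\infty}\ \sup_\nu\ \nu^{\otimes k}\Big(\sup_{f\in\F}|L_k(f)-\nu(f)|>\eta\Big)=0,
\]
where $\nu$ ranges over all Borel probabilities on $S$.
\end{theorem}

Let $[k]=\{0,\ldots,k-1\}$. A \emph{strong embedding of height $M$} is a map $\phi:[k]^{<M}\to[k]^{<N}$ such that $|\phi(s)|$ depends only on $|s|$, and $\phi(s)i\preceq\phi(si)$ for every letter $i$ and every $s$ with $|s|<M-1$. We use the finite form of Milliken's theorem.

\begin{theorem}[\cite{Mil}; see also \cite{DK}]\label{milliken}
Given $k\ge2$, $M\ge3$ and a finite set of colors, there is an $N$ with the following property. For every coloring of the strong embeddings of height $3$ into $[k]^{<N}$, there is a strong embedding $\psi:[k]^{<M}\to[k]^{<N}$ such that the maps $\psi\circ\phi$, with $\phi:[k]^{<3}\to[k]^{<M}$ a strong embedding, all have the same color.
\end{theorem}

\section{A uniform strong law under a given sublinear expectation}

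In this section $K$ is fixed. We bound the overshoot in terms of a rank, and then show that the bound is attained.

Write $f^\circ=f-\E[f]$, and fix $\varepsilon\in\mathbb R$. For finite $G\subset\F$, we define the relation $\rk G\ge r$ by induction on $r$. First, $\rk G\ge0$ means that $G\ne\emptyset$. If $\rk G\ge r$, put
\[
h_{G,r}(x)=\max\Big\{\min_{f\in G'}f^\circ(x)\ :\ G'\subset G,\ \rk G'\ge r\Big\}.
\]
This is a Borel function with values in $[-1,1]$. We say that $\rk G\ge r+1$ if $\rk G\ge r$ and $\E[h_{G,r}]>\varepsilon$. The rank $\rk G$ is the supremum of the $r$ with $\rk G\ge r$, and $\rk\emptyset=-1$.

By induction, the rank increases with $G$. Hence, if $\rk G\ge r$, then for every $x\in S$,
\begin{align}
\rk\{f\in G: f^\circ(x)\ge h_{G,r}(x)\}&\ge r,\label{keep}\\
\rk\{f\in G: f^\circ(x)> h_{G,r}(x)\}&<r.\label{drop}
\end{align}
Let $r_K(\varepsilon)$ be the supremum of the ranks of the finite subclasses of $\F$. If $\varepsilon<0$, every singleton has infinite rank. If $\varepsilon\ge1$, then $r_K(\varepsilon)=0$.

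\subsection{The bound on the overshoot}

\begin{lemma}\label{upper}
If $r_K(\varepsilon)\le r<\infty$, then for all $P\in\Theta$, $n\ge1$ and $t>0$,
\begin{equation}\label{tail}
P\Big(\Delta_n>\varepsilon+\frac{2r}{n}+t\Big)\le(n+1)^r e^{-nt^2/2}.
\end{equation}
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\F$ is finite. For nonempty $G\subset\F$, put $h_G=h_{G,\rk G}$, and put $h_\emptyset=-1$. The definition of the rank, together with $\varepsilon\ge0$, gives $\E[h_G]\le\varepsilon$ for every $G$.

For $I\subset\{1,\ldots,n\}$, define $G^I_1=\F$ and
\[
G^I_{k+1}=\begin{cases}\{f\in G^I_k: f^\circ(\xi_k)>h_{G^I_k}(\xi_k)\}&\text{if }k\in I,\\ G^I_k&\text{if }k\notin I.\end{cases}
\]
The class $G^I_k$ is $\mathcal F_{k-1}$-measurable and takes finitely many values. So the conditional mean of $h_{G^I_k}(\xi_k)$ is at most $\varepsilon$, and (\ref{azuma}) gives
\begin{equation}\label{expert}
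P\Big(\sum_{k=1}^n h_{G^I_k}(\xi_k)>n(\varepsilon+t)\Big)\le e^{-nt^2/2}.
\end{equation}

Now fix $f\in\F$ and the observations. Build $I$ step by step, putting $k$ into $I$ exactly when $f^\circ(\xi_k)>h_{G^I_k}(\xi_k)$. Then $f$ belongs to every $G^I_k$, so these classes are nonempty. By (\ref{drop}), the rank decreases at each $k\in I$. Therefore $|I|\le r$, and
\[
\sum_{k=1}^n f^\circ(\xi_k)\le\sum_{k=1}^n h_{G^I_k}(\xi_k)+2r .
\]
There are at most $(n+1)^r$ sets $I$ with $|I|\le r$. Summing (\ref{expert}) over them proves the lemma.
\end{proof}

\subsection{Attainment of the bound}

\begin{lemma}\label{lower}
If $r_K(\varepsilon)\ge n$, there is $P\in\Theta$ such that $E_P[\Delta_n]>\varepsilon$ and $P(\Delta_n\le\varepsilon-t)\le e^{-nt^2/2}$ for all $t>0$.
\end{lemma}

\begin{proof}
Start from a finite class $G_1$ of rank at least $n$. Let $k\le n$, and suppose that $G_k$ has rank at least $n-k+1$. Put $h_k=h_{G_k,n-k}$, and draw $\xi_k$ from a law $\nu\in K$ with $\nu(h_k)>\varepsilon$, chosen as a function of $(k,G_k)$. By (\ref{keep}), the class
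\[
G_{k+1}=\{f\in G_k:f^\circ(\xi_k)\ge h_k(\xi_k)\}
\]
has rank at least $n-k$. After time $n$, use any fixed member of $K$.

The class $G_{n+1}$ is nonempty, so $n\Delta_n\ge\sum_{k\le n}h_k(\xi_k)$. Each summand has conditional mean greater than $\varepsilon$. Both assertions follow, the second from (\ref{azuma}).
\end{proof}

\begin{theorem}\label{fixed}
Let $\delta(K)=\inf\{\varepsilon:r_K(\varepsilon)<\infty\}\in[0,1]$. Then $\delta_n(K)\ge\delta(K)$ for every $n$, and $\delta_n(K)\to\delta(K)$. For every $P\in\Theta$,
\[
\limsup_{n\to\infty}\Delta_n\le\delta(K),\quad P\text{-a.s.},
\]
and there is $P\in\Theta$ under which equality holds almost surely.
\end{theorem}

\begin{proof}
Lemma \ref{lower} gives $\delta_n(K)\ge\delta(K)$. Lemma \ref{upper} gives $\limsup_n\delta_n(K)\le\delta(K)$ and, with the Borel--Cantelli lemma, the almost sure bound.

For attainment, split time into consecutive blocks of lengths $n_j$, where $n_j\ge j^3$ and $n_j\ge j(n_1+\cdots+n_{j-1})$. On the $j$th block, use the rule of Lemma \ref{lower} with $\varepsilon=\delta(K)-1/j$. The overshoot of this block exceeds $\delta(K)-2/j$ except with probability at most $e^{-j/2}$. Including the earlier observations changes it by at most $2/j$. So, almost surely,
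\[
\Delta_{n_1+\cdots+n_j}\ge\delta(K)-4/j
\]
for all large $j$.
\end{proof}

\begin{remark}
The variable $\Delta_n$ is symmetric in $\xi_1,\ldots,\xi_n$. Hence (\ref{tail}), and every upper bound deduced from it, also holds when each $\xi_k$ is independent of the later variables. These are the $<$i.i.d.\ sequences of \cite{Song}.
\end{remark}

\section{On distribution-free classes}

We now let $K$ vary.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{itemize}
\item[1)] For every $\varepsilon>0$,
\[
\lim_{n\to\infty}\ \sup_K\ \sup_{P\in\Theta(K)}P\Big(\sup_{m\ge n}\Delta_m>\varepsilon\Big)=0.
\]
\item[2)] $\delta_n^*\to0$.
\item[3)] $\F$ is tame.
\end{itemize}
The equivalence remains true if $K$ is restricted to convex hulls of finitely many finitely supported laws.
\end{theorem}

\begin{theorem}\label{tri}
Let $\F$ be a class of sets. Then $\delta^*=\lim_n\delta_n^*$ exists. It equals $1$ if $\F$ has arbitrarily deep trees. Otherwise it equals $1/2$ if $\F$ has arbitrarily long windows, and $0$ if it does not.
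\end{theorem}

We first show that each pattern obstructs the uniform law, and then that there is no other obstruction.

\subsection{The two obstructions}

\begin{lemma}\label{obstruct}
If $\F$ has arbitrarily deep $\gamma$-trees, then $\delta_n^*\ge\gamma$ for every $n$. If it has arbitrarily long $\gamma$-windows, then $\delta_n^*\ge\gamma/2$ for every $n$. In both cases, finite sets $K$ of finitely supported laws suffice.
\end{lemma}

\begin{proof}
\emph{Trees.} Fix $j\ge1$ and take a $\gamma$-tree of depth $jn$. For each $\sigma$ with $|\sigma|\in\{0,j,\ldots,(n-1)j\}$, let $\nu_\sigma$ be uniform on the $2^j$ distinct points $x_{\sigma'}$ with $\sigma\preceq\sigma'$ and $|\sigma'|=|\sigma|+j$. Let $K$ consist of these laws. Each $f_\rho$ exceeds $\alpha$ at no more than one atom of $\nu_\sigma$. Thus $\E[f_\rho]\le\alpha+2^{-j}$.

Start at the root. At the node $\sigma$, draw from $\nu_\sigma$ and move to the node that was drawn. After $n$ steps we reach a leaf $\rho$, and $f_\rho\ge\alpha+\gamma$ at every observation. So $\Delta_n\ge\gamma-2^{-j}$. Let $j\to\infty$.

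\emph{Windows.} Fix $\eta\in(0,\gamma)$, and round values down to multiples of $\eta$. By Ramsey's theorem for pairs, a sufficiently long window contains one of length $2^{n+1}-1$ in which the rounded values of $(f_j(a_i),f_j(b_i))$ equal
\[
(A^+,B^-)\ \text{ for all } j>i,\qquad (A^-,B^+)\ \text{ for all } j<i.
\]
Here $A^+-A^-$ and $B^+-B^-$ are at least $\gamma-\eta$. Choose $\lambda\in(0,1)$ so that
\[
D:=\lambda(A^+-A^-)=(1-\lambda)(B^+-B^-).
\]
Then $D\ge(\gamma-\eta)/2$. Put $H=\lambda A^++(1-\lambda)B^+$.

For even $i$, the points $a_i$ and $b_i$ are distinct. Let $\nu_i$ give them the masses $\lambda$ and $1-\lambda$, and let $K$ consist of these laws. For odd $j$, the choice of $\lambda$ gives $\nu_i(f_j)\le H-D+\eta$ whether $j>i$ or $j<i$. Hence $\E[f_j]\le H-D+\eta$.

Now run a binary search among the $2^n$ odd indices. At each step, let $i$ be the even index that bisects the remaining ones, and draw from $\nu_i$. Keep the upper half if $a_i$ is drawn, and the lower half if $b_i$ is drawn. Set $Y_k=A^+$ in the first case and $Y_k=B^+$ in the second, so that $Y_k$ has mean $H$. The index $j$ that survives $n$ steps satisfies $f_j(\xi_k)\ge Y_k$ for all $k\le n$. Thus $E_P[\Delta_n]\ge D-\eta$. Let $\eta\to0$.
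\end{proof}

\subsection{There is no other obstruction}

Put $r^*(\varepsilon)=\sup_K r_K(\varepsilon)$. If $\varepsilon>0$ and $r^*(\varepsilon)<\infty$, then (\ref{tail}) holds with the same $r$ for all $K$. It follows that
\begin{equation}\label{uniform}
\limsup_{n\to\infty}\delta_n^*\le\varepsilon,\qquad
\lim_{n\to\infty}\ \sup_K\ \sup_{P\in\Theta(K)}P\Big(\sup_{m\ge n}\Delta_m>2\varepsilon\Big)=0.
\end{equation}
The next lemma describes the opposite case.

If $\sigma\not\preceq\rho$ are binary words with $|\sigma|\le|\rho|$, we say that $\rho$ is \emph{left} or \emph{right} of $\sigma$ according as $\rho$ has the letter $0$ or $1$ at the first position where they differ. For numbers $y_l$, $l\in[k]$, we write $\bar y$ for their average.

\begin{lemma}\label{ramsey}
Suppose that, for each $\gamma>0$, the $\gamma$-trees in $\F$ have bounded depth. Suppose also that $r^*(\varepsilon)=\infty$ for some $\varepsilon>0$. Then for all $\eta\in(0,1)$ and $m\ge1$ there are
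\begin{itemize}
\item an integer $k$, and real numbers $c$ and $\tau_l,p_l,q_l$ for $l\in[k]$,
\item functions $g_\rho\in\F$ for $\rho\in\{0,1\}^m$,
\item points $z_{\sigma,l}$ for $\sigma\in\{0,1\}^{\le m}$ and $l\in[k]$,
\end{itemize}
such that the $p_l$ and $q_l$ are multiples of $\eta$,
\begin{equation}\label{averages}
\bar\tau\ge c+\varepsilon-2\eta,\qquad \bar p\le c+2\eta,\qquad \bar q\le c+2\eta,
\end{equation}
and
\begin{equation}\label{config}
g_\rho(z_{\sigma,l})\in
\begin{cases}
[\tau_l,1]&\text{if }\sigma\preceq\rho,\\
[p_l,p_l+\eta)&\text{if $\rho$ is left of $\sigma$},\\
[q_l,q_l+\eta)&\text{if $\rho$ is right of $\sigma$}.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
\textbf{STEP 1.} Replacing laws by $k$ points.

A $\gamma$-shattered set of $2^{d+1}-1$ points carries a $\gamma$-tree of depth $d$. So Theorem \ref{abch} applies. Together with Chebyshev's inequality, it gives $k\ge2$ with the following property. For every law $\nu$ and every Borel function $h:S\to[-1,1]$, there are points $x_l$, $l\in[k]$, such that
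\begin{equation}\label{net}
\frac1k\sum_l h(x_l)\ge\nu(h)-\eta,\qquad \frac1k\sum_l f(x_l)\le\nu(f)+\eta\quad\text{for all }f\in\F .
\end{equation}

\medskip
\noindent\textbf{STEP 2.} A $k$-ary tree.

Let $N$ be an integer, to be chosen in Step 3. Take $K$ and a finite class $G_\emptyset$ of rank at least $N$. We define classes $G_s$, $s\in[k]^{\le N}$, with $\rk G_s\ge N-|s|$.

Given $G_s$ with $|s|<N$, put $h=h_{G_s,N-|s|-1}$ and choose $\nu\in K$ with $\nu(h)>\varepsilon$. Let $x_{s,l}$, $l\in[k]$, be the points given by (\ref{net}), and set
\[
t_{s,l}=h(x_{s,l}),\qquad G_{sl}=\{f\in G_s:f^\circ(x_{s,l})\ge t_{s,l}\}.
\]
The required rank bound follows from (\ref{keep}). Pick any $f_s\in G_s$. For $s,u\in[k]^{<N}$, we have
\begin{align}
f_u(x_{s,l})&\ge t_{s,l}+\E[f_u]\qquad\text{if } sl\preceq u,\label{T1}\\
\frac1k\sum_l t_{s,l}&\ge\varepsilon-\eta,\label{T2}\\
\frac1k\sum_l f_u(x_{s,l})&\le\E[f_u]+\eta .\label{T3}
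\end{align}
Note that (\ref{T3}) holds for every $u$, whatever its position relative to $s$. This is because $\E[f_u]$ dominates all the laws in the tree at once.

\medskip
\noindent\textbf{STEP 3.} Making the tree homogeneous.

Color a strong embedding $\phi$ of height $3$ by the following numbers, each rounded down to a multiple of $\eta$:
\[
\E[f_{\phi(\emptyset)}],\qquad t_{\phi(\emptyset),l},\qquad f_{\phi(00)}(x_{\phi(1),l}),\qquad f_{\phi(10)}(x_{\phi(0),l})\qquad(l\in[k]).
\]
The set of possible colors depends only on $k$ and $\eta$. Put $J=2^{m+1}-1$ and $M=(k+1)J+3$, and choose $N$ by Theorem \ref{milliken}. Relabel the tree through the resulting embedding $\psi$, so that $f_s$, $x_{s,l}$ and $t_{s,l}$ now stand for the objects attached to $\psi(s)$. Properties (\ref{T1})--(\ref{T3}) are preserved.

Denote the common color by $c,t_l,p_l,q_l$, and put $\tau_l=c+t_l$. From now on we use only words of length at most $M-3$. Each such word $s$ is the root of a strong embedding of height $3$. Hence
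\[
\E[f_s]\in[c,c+\eta),\qquad t_{s,l}\in[t_l,t_l+\eta).
\]
The first inequality in (\ref{averages}) now follows from (\ref{T2}). The other two follow from (\ref{T3}) with $(u,s)=(00,1)$ and $(u,s)=(10,0)$. Also, by (\ref{T1}),
\begin{equation}\label{on}
f_u(x_{v,l})\ge\tau_l\qquad\text{if } vl\preceq u .
\end{equation}

Next, let $|v|<|u|$, and suppose that the letter of $u$ at position $|v|+1$ is $0$. We claim that
\begin{equation}\label{off}
f_u(x_{v,l})\in
\begin{cases}
[p_l,p_l+\eta)&\text{if $u,v$ first differ with the letters $0,1$},\\
[q_l,q_l+\eta)&\text{if $u,v$ first differ with the letters $1,0$}.
\end{cases}
\end{equation}
In the first case, let $\phi(\emptyset)$ be the longest common prefix of $u$ and $v$. Let $\phi(0)$ be the prefix of $u$ of length $|v|$, and let $\phi(1)=v$ and $\phi(00)=u$. Define the remaining values by appending the required letter and then padding with zeros. This is a strong embedding of height $3$, so its color gives the claim. In the second case, take $\phi(0)=v$ and $\phi(10)=u$ in the same way.

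\medskip
\noindent\textbf{STEP 4.} Extracting a binary tree.

List $\{0,1\}^{\le m}$ as $\sigma_1,\ldots,\sigma_J$, in order of nondecreasing length. To each leaf $\rho\in\{0,1\}^m$ we attach a word $u(\rho)$ made of $J$ blocks of length $k+1$. If $\sigma_j\not\preceq\rho$, the $j$th block consists of zeros. If $\sigma_j\preceq\rho$, it is
\[
0,\ 1,\ \ldots,\ k-1,\ d,
\]
where $d$ is the letter of $\rho$ that follows $\sigma_j$, and $d=0$ if $\sigma_j=\rho$.

For $\sigma=\sigma_j$ and $l\in[k]$, let $v(\sigma,l)$ be the prefix of length $(k+1)(j-1)+l$ of $u(\rho')$, where $\rho'$ is any leaf extending $\sigma$. By the ordering of the list, this does not depend on $\rho'$. Put
\[
g_\rho=f_{u(\rho)},\qquad z_{\sigma,l}=x_{v(\sigma,l),l}.
\]

If $\sigma\preceq\rho$, then $v(\sigma,l)\,l\preceq u(\rho)$, and (\ref{on}) applies. Otherwise, let $\sigma_i$ be the longest common prefix of $\sigma$ and $\rho$, so that $i<j$. The words $u(\rho)$ and $v(\sigma,l)$ first differ at the last position of the $i$th block. Their letters there are $0,1$ if $\rho$ is left of $\sigma$, and $1,0$ if $\rho$ is right of $\sigma$. The $j$th block of $u(\rho)$ consists of zeros, so (\ref{off}) applies. This proves (\ref{config}).
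\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Delta_n\le1$ and $\delta_n^*\ge0$, statement 1) implies 2). Lemma \ref{obstruct} shows that 2) implies 3), even for the restricted family of sets $K$.

Now let $\F$ be tame. By (\ref{uniform}), it suffices to prove that $r^*(\varepsilon)<\infty$ for every $\varepsilon\in(0,1)$. Suppose not, and apply Lemma \ref{ramsey} with $\eta=\varepsilon/12$ and any $m$. By (\ref{averages}), both $\bar\tau-\bar p$ and $\bar\tau-\bar q$ are at least $8\eta$. So there are $l,l'\in[k]$ with
\[
p_l\le\tau_l-8\eta,\qquad q_{l'}\le\tau_{l'}-8\eta .
\]
If $q_l\le\tau_l-4\eta$, then by (\ref{config}) the functions $g_\rho$ and the points $z_{\sigma,l}$ form a $3\eta$-tree of depth $m$. If $p_{l'}\le\tau_{l'}-4\eta$, the same is true of the points $z_{\sigma,l'}$.

In the remaining case, $q_l>\tau_l-4\eta$ and $p_{l'}>\tau_{l'}-4\eta$. List the leaves from left to right as $\rho_1,\ldots,\rho_{2^m}$, and put
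\[
f_j=g_{\rho_j},\qquad a_i=z_{\rho_i,l},\qquad b_i=z_{\rho_i,l'}.
\]
By (\ref{config}), this is a $3\eta$-window of length $2^m$, with levels $\tau_l-7\eta$ and $\tau_{l'}-7\eta$.

The gap $3\eta=\varepsilon/4$ does not depend on $m$, and $m$ is arbitrary. This contradicts tameness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
The values $1$ and $0$ follow from Lemma \ref{obstruct} and Theorem \ref{main}. Long windows give $\delta_n^*\ge1/2$. By (\ref{uniform}), it remains to show that if $\F$ has no tree of depth $m$ and $r^*(\varepsilon)=\infty$ for some $\varepsilon>0$, then $\varepsilon\le1/2$.

Apply Lemma \ref{ramsey} with this $m$, and with $1/\eta$ an integer. Then (\ref{config}) forces $p_l,q_l\in\{0,1\}$ and $\tau_l\le1$. If $\tau_l>0$ and $p_l=q_l=0$ for some $l$, the points $z_{\sigma,l}$ would give a tree of depth $m$. Hence $\tau_l\le p_l+q_l$ for every $l$. By (\ref{averages}),
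\[
c+\varepsilon-2\eta\le\bar\tau\le\min\{1,\ 2c+4\eta\}.
\]
Thus $\varepsilon\le1-c+2\eta$ and $\varepsilon\le c+6\eta$. Adding these gives $\varepsilon\le1/2+4\eta$. Let $\eta\to0$.
\end{proof}

We can now state the uniform version of (\ref{slln}) for unbounded functions.

\begin{corollary}\label{envelope}
Let $\F$ be a countable class of real Borel functions such that $\F$ and $-\F$ are tame. Suppose that $|f|\le\Phi$ for all $f\in\F$, where $\Phi$ is Borel and $\E[\Phi^{1+\beta}]<\infty$ for some $\beta>0$. Then, for every $P\in\Theta$,
\[
\lim_{n\to\infty}\ \sup_{f\in\F}\ \operatorname{dist}\big(L_n(f),\,[-\E[-f],\E[f]]\big)=0,\quad P\text{-a.s.}
\]
\end{corollary}

\begin{proof}
For $R>0$, let $f^R=\max\{-R,\min\{f,R\}\}$ and $\Psi=(\Phi-R)^+$. A window of length at least $2$, or a tree of depth at least $1$, formed by the $f^R$ is also one for $\F$. So the truncated class is tame, and Theorem \ref{main} applies to it after rescaling. Moreover,
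\[
L_n(f)-\E[f]\le L_n(f^R)-\E[f^R]+L_n(\Psi)+\E[\Psi].
\]
The variables $\Psi(\xi_k)$ have conditional means at most $\E[\Psi]$ and bounded moments of order $1+\beta$. The strong law for martingales gives $\limsup_nL_n(\Psi)\le\E[\Psi]$, $P$-a.s. Therefore
\[
\limsup_{n\to\infty}\Delta_n\le2\E[\Psi]\le2R^{-\beta}\,\E[\Phi^{1+\beta}],\quad P\text{-a.s.}
\]
Let $R\to\infty$, and repeat the argument for $-\F$.
\end{proof}

\section{Some examples}

For classes of sets, finite Littlestone dimension implies tameness, since a window of length $2^m$ or a tree of depth $m$ allows a binary search of depth $m$. Tameness in turn implies finite Vapnik--Chervonenkis dimension, by Step 1 of Lemma \ref{ramsey}. The first two examples show that both implications are strict.

\begin{example}[Half-lines]\label{half}\rm
A window of length $2$, or a tree of depth $1$, contains two sets neither of which includes the other. So every countable class of half-lines $(-\infty,t]$ is tame, as is the class of their complements, and $\delta^*=0$. The half-lines with rational endpoints have infinite Littlestone dimension.

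Let $F_n$ be the empirical distribution function. Let $\underline F$ and $\overline F$ be the lower and upper envelopes of the distribution functions of the laws in $K$. Then, for every $K$ and every $P\in\Theta(K)$,
\[
\sup_{t\in\mathbb R}\operatorname{dist}\big(F_n(t),[\underline F(t),\overline F(t)]\big)\to0,\quad P\text{-a.s.}
\]
Indeed, it suffices to take the supremum over the rationals and the countably many jumps of $\underline F$ and $\overline F$.
\end{example}

\begin{example}[Intervals]\rm
Let $\F$ consist of the intervals $(t,t']$ with rational endpoints. It has windows of every length. It has no tree of depth $2$. Indeed, two of the four leaf points would lie on the same side of $x_\emptyset$, and the interval containing the farther one would contain both. Hence $\delta^*=1/2$.

The failure already occurs for a single regular sublinear expectation. For $u\in[0,1]$, let $\nu_u$ be uniform on $\{u,u+1\}$. Let $K$ be the set of all mixtures of these laws, which is convex and weakly compact. Every law in $K$ gives mass exactly $1/2$ to $(t,t+1]$, for each $t\in[0,1)$.

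Use the usual binary search, starting from $[y,z)=[0,1)$. At each step, draw from $\nu_u$ with $u=(y+z)/2$. Keep $[y,u)$ if $u$ is drawn, and $[u,z)$ otherwise. After $n$ steps, all the observations lie in $(y,y+1]$. So $\Delta_n\ge1/2$ for every $n$, almost surely. In particular, $F_n$ stays at uniform distance at least $1/4$ from the distribution function of every law in $K$, although it approaches the band of Example \ref{half}.
\end{example}

\begin{example}[Quadrants and branches]\rm
Let $\F$ consist of the quadrants $(-\infty,t]\times(-\infty,t']$ with rational corners. Number the leaves of a binary tree from left to right. To the leaf numbered $t$, assign the quadrant with corner $(t,-t)$. To a node whose leaves are numbered from $y$ to $z$, assign the point $(y,-z)$. This is a tree, so $\delta^*=1$ for bivariate distribution functions.

Next, let $S$ be the set of finite binary words, and let $\F$ consist of the sets $\{\sigma:\sigma\preceq\rho\}$, $\rho\in S$. For any two points, the families of sets containing them are nested or disjoint. So this class has Vapnik--Chervonenkis dimension $1$ and no window of length $3$. Nevertheless $\delta^*=1$. Together with the previous example, this shows that neither pattern can be dropped from Theorem \ref{main}.
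\end{example}

For classes of sets of finite Vapnik--Chervonenkis dimension under linear expectations, and for those of finite Littlestone dimension under sublinear ones, the rate is $O(n^{-1/2})$; see \cite{ABDMNY} for the latter. Tame classes behave differently.

\begin{example}[Slow convergence]\rm
\emph{For each integer $C\ge1$, there is a tame class of sets with $\delta_n^*\ge n^{-1/C}/(3C)$ for all $n$.}

For $L\ge2$, let $Y_L$ be the set of binary words of length $L^C$, and let $Y$ be the disjoint union of the $Y_L$. Within $Y_L$, write $\langle s\rangle$ for the set of words extending $s$. A \emph{ring} is a set $\langle s\rangle\setminus\langle s'\rangle$, where
\[
s\preceq s',\qquad |s|=iL^j,\qquad |s'|=(i+1)L^j,\qquad 0\le j<C,
\]
for some integer $i\ge0$. Fix one such representation of each ring. Let $S$ be the countable discrete space of all rings together with the empty set. Let $\F$ consist of the sets
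\[
A_\rho=\{W\in S:\rho\notin W\},\qquad\rho\in Y.
\]

\emph{The lower bound.} Take $L=\max\{2,\lceil n^{1/C}\rceil\}$ and $k=CL+1$. Let $|v|<L^C$. The expansion of $|v|$ in base $L$ partitions $Y_L\setminus\langle v\rangle$ into at most $C(L-1)$ rings. The sets $\langle v0\rangle$ and $\langle v1\rangle$ are rings too. Let $\nu_v$ give mass $1/k$ to each ring in this partition of $Y_L$, and the remaining mass to $\emptyset$. With $K=\{\nu_v\}$, we have $\E[A_\rho]=1-1/k$ for all $\rho\in Y_L$.

Start at the root. At $v$, draw from $\nu_v$. If $\langle v0\rangle$ or $\langle v1\rangle$ is drawn, move to the other child of $v$; otherwise stay at $v$. Since $n\le L^C$, this can be done for $n$ steps. Every ring drawn is disjoint from the final set $\langle v\rangle$. Hence $\Delta_n\ge1/k\ge n^{-1/C}/(3C)$.

\emph{Tameness.} Let $Y'\subset Y$ index the sets of a pattern, with $|Y'|\ge2$. We split $Y'$ into at least two nonempty \emph{parts}. If $Y'$ meets several $Y_L$, the parts are its traces on them. Otherwise, the parts are $Y'\cap\langle\pi0\rangle$ and $Y'\cap\langle\pi1\rangle$, where $\pi$ is the longest common prefix of $Y'$.

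Call a ring $\langle s\rangle\setminus\langle s'\rangle$ \emph{large} if $Y'\subset\langle s\rangle$, and call every other point of $S$ \emph{small}. A small point meets at most one part. For $W\in S$, put $U(W)=Y'\setminus W$; this indexes the sets of the pattern that contain $W$.

If $W$ is large and $\emptyset\ne U(W)\ne Y'$, then $U(W)=Y'\cap\langle s'\rangle$ and $|s|\le|\pi|<|s'|$. This leaves at most $C$ possible values of $|s'|$. Two such sets with the same $|s'|$ are equal or disjoint. Consequently, any strict chain of $C+1$ nonempty proper subsets of the form $U(W)$ involves a small point.

In a window of length $2C+3$, there would therefore be a small $a_i$ with $i\ge C+3$ and a small $b_{i'}$ with $i'\le C+1$. Their traces on $Y'$ overlap, so they lie in the same part. But these traces also cover $Y'$, which is impossible.

In a tree of depth $C+2$, follow a path from each of three nodes of length $2$ to a leaf. This gives three small points whose sets $U(W)$ are pairwise disjoint. Each of these sets contains the complement of a part. So we obtain three parts of which any two cover $Y'$, which is again impossible. Hence $\F$ is tame.
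\end{example}

The rate furnished by the proof of Theorem \ref{main} depends on the bounds in Milliken's theorem. We do not know whether every tame class of sets has a power rate, with an exponent depending on the class.

\renewcommand{\refname}{\large References}
\end{document}
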